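# Sharp gap theorems for CR maps between Shilov boundaries of type I domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao proved that a holomorphic map defined near a closed type I domain and preserving Shilov boundaries contains a large constant identity block. We prove this for smooth CR maps defined on any open piece of the Shilov boundary. We then determine, for every source of rank at least two, exactly which values of $s'-r'$ occur for maps $S_{r,s}\to S_{r',s'}$ that do not reduce to a smaller target. This is the higher-rank analogue of the Huang–Ji–Yin gap conjecture, with sharp endpoints. It follows from a linear-fractional formula for all maps up to the last gap.

## 1. Introduction

Let
$$\Omega_{r,s}=\{Z\in M_{r,s}(\mathbb C):I-ZZ^*>0\},\qquad S_{r,s}=\{Z:ZZ^*=I\},$$
and let $V_Z$ be the row space of $[I,Z]$. Throughout,
$$n=s-r\ge1,\qquad m=s'-r'\ge0,$$
$M\subset S_{r,s}$ is a nonempty connected open set, and $f:M\to S_{r',s'}$ is a $C^\infty$ CR map. We write $Z_K=\operatorname{diag}(Z,\dots,Z)$, with $K$ blocks.

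Call $f$ **full** if the planes $V_{f(Z)}$ span $\mathbb C^{r'+s'}$. In general let $D$ be their span, with the Hermitian form induced from signature $(r',s')$. Each $V_{f(Z)}$ is a maximal null subspace, so it contains the radical of $D$. Let $(r_0,s_0)$ be the signature of $D/\operatorname{rad}D$. By Witt's theorem, after a target automorphism,
$$f=\begin{pmatrix}I_{r'-r_0}&0&0\\0&f_0&0\end{pmatrix},\qquad f_0:M\to S_{r_0,s_0}\ \text{full}.\tag{1}$$
For constant maps, $r_0=s_0=0$.

### Previous results

* Kim and Zaitsev [KZ] proved that local CR embeddings are equivalent to the standard linear embedding when $r\ge2$ and $m<2n$.
* Gao proved that $m<(k+1)n$ forces an identity block of size $r'-kr$. She did this for local maps with $r=1$ [G1], and for $r\ge2$ when the map is holomorphic near all of $\overline\Omega_{r,s}$ [G2]. The local case for $r\ge2$ is left open in [G2, Remark 5.3]. This bounds $r_0$, but excludes no value $s_0-r_0\ge n$.
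* For spheres ($r=r'=1$), Huang, Ji and Yin [HJY1] conjectured that there is no full map when $ks<s'<(k+1)s-\binom{k+1}2$. The first three gaps are due to [Fa, Hu], [HJX] and [HJY2]. Gao and Ng [GN] obtained smaller gaps for general $k$. A recent preprint of Wang, Yue and Zhou [WYZ] proves the conjecture.

### New results

**Theorem A.** *The map $f$ is the restriction of a rational map $F$. If $m<(k+1)n$ and $r'>kr$, then after unitary changes of the target rows and columns, $F=\operatorname{diag}(I_{r'-kr},F_0)$.*

This removes the global hypothesis from the main theorem of [G2]. Rationality theorems of this kind go back to Forstnerič [Fo1, Fo2]; the new assertion is the block form.

The next theorem describes the whole map. Put
$$n_1=3,\quad n_2=6,\quad n_3=9,\quad n_4=13,\qquad n_k=\tbinom{k+1}2+1\quad(k\ge5).$$

**Theorem B.** *Let $k\ge1$, $n\ge n_k$ and $m<(k+1)n-\binom k2$. There are $K\le k$ and rational $r'\times r$ matrices $H_1,\dots,H_K$ such that*
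$$I-F(Z)F(Z')^*=\sum_{\mu=1}^KH_\mu(Z)(I-ZZ'^*)H_\mu(Z')^*.\tag{2}$$
*Moreover:*

1. *There is a constant contractive block matrix $(U_{ij})$ with*
$$F(Z)=U_{11}+U_{12}(I-Z_KU_{22})^{-1}Z_KU_{21}.$$
*In particular $F$ is holomorphic on $\Omega_{r,s}$.*
2. *In (1), both $r_0\le kr$ and $s_0\le ks$.*
3. *If $r_0=kr$, then $f_0(Z)=Z_k$ up to a target automorphism.*

**Theorem C.** *Let $s>r\ge2$, or let $r=1$ and $s\ge14$. A positive integer $m$ equals $s'-r'$ for some full smooth CR map from an open piece of $S_{r,s}$ to some $S_{r',s'}$ if and only if $m$ lies in none of the intervals*
$$ks\le m<(k+1)(s-r)-\frac{k(k-1)}2,\qquad k=0,1,2,\dots\tag{3}$$

For example, for $S_{2,12}$ the values that occur are $10$–$11$, $20$–$23$, $29$–$35$, and all $m\ge37$. For $r=r'=1$, the intervals (3) with $k\ge1$ are the Huang–Ji–Yin gaps. Our proof does not use [WYZ]. Sharpness refers to local maps: some of our examples have singularities elsewhere on $S_{r,s}$.

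The method also gives D'Angelo's conjectured degree bound in a range quadratic in $s$. Earlier known cases include monomial maps [LP] and the third gap interval [JY].

**Corollary D.** *If $4N<(s-1)(s+5)$, every rational proper map $\mathbb B^s\to\mathbb B^N$ has degree at most $(N-1)/(s-1)$.*

### Method

Theorem A follows Gao's Levi-form count and her use of the Hopf lemma [G2], with small explicit discs in place of global ones.

For Theorem B we count dimensions on mutually orthogonal subspaces, as [GN] and [WYZ] do for spheres. In rank one, $I-FF^*$ can be divided by the defining function. In higher rank there is no canonical quotient; only a conormal derivative along $\{ZZ'^*=I\}$ is canonical. We show that this derivative has low rank on products of small Grassmannians, glue the resulting factorizations, and prove that the second-order remainder vanishes.

## 2. Notation

Let $E=\mathbb C^{r+s}$ and $E'=\mathbb C^{r'+s'}$ carry the standard Hermitian forms $\langle\ ,\ \rangle$ of signatures $(r,s)$ and $(r',s')$. For $x\in E$ put $\bar x=\langle\cdot,x\rangle\in E^*$, and similarly for $E'$. The symbol $\perp$ always refers to the bilinear pairing between a space and its dual.

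A subspace $A$ of $E$ or $E^*$ has **level** $p$ if $\dim A=r+p$. Then $A^\perp$ has level $n-p$. Let $G(A)$ be the Grassmannian of $r$-planes in $A$.

The pairs $(V,W)\in G(E)\times G(E^*)$ whose pairing has rank $\ell$ form a $GL(E)$-orbit $\mathcal O_\ell$, and $\mathcal O_r$ is open. Put $\mathcal I=\mathcal O_0$. The points $(V_Z,\overline{V_Z})$ with $Z\in S_{r,s}$ form a totally real submanifold of $\mathcal I$ of maximal dimension. Its open pieces are therefore uniqueness sets in $\mathcal I$.

For a holomorphic extension $F$ of $f$, let $\varphi(V_Z)$ denote the rows of $[I,F(Z)]$, and also their span in $E'$. Put $\psi(\bar V)=\overline{\varphi(V)}$. Let $\Phi(V,W)$ be the matrix of pairings between $\varphi(V)$ and $\psi(W)$. Thus
$$\Phi(V_Z,\overline{V_{Z'}})=I-F(Z)F(Z')^*,\qquad \Phi|_{\mathcal I}=0.$$

**Kernels.** A kernel on $X\times Y$ is a finite sum $\Theta=\sum a_\mu(x)\otimes b_\mu(y)$ with vector-valued rational $a_\mu,b_\mu$. Its *rank* is the least possible number of terms. In a shortest expression the $a_\mu$ span its *left space* and the $b_\mu$ span its *right space*. The left space is spanned by the components of the slices $\Theta(\cdot,y)$. We use three elementary facts.

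* The rank is the maximal rank of the block matrices $[\Theta(x_i,y_j)]$. It cannot increase under restriction or pointwise limits, and in an irreducible algebraic family it is maximal generically.
* A bihomogeneous component of a Taylor expansion of $\Theta$ has rank at most $\operatorname{rank}\Theta$.
* If the left spaces of two kernels meet trivially, and so do their right spaces, then the rank of their sum is the sum of their ranks.

**Genericity.** "Generic" means in a nonempty Zariski open set. We put a finite configuration of subspaces in general position, keeping its incidences, by applying a generic $g\in GL(E)$. Since $U(r,s)$ is Zariski dense in $GL(E)$, we may take $g\in U(r,s)$.

Two subspaces of equal dimension are *adjacent* if their sum has dimension one larger.

**Chain principle.** *A function on a Grassmannian that takes equal values at generic adjacent pairs is generically constant.*

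Indeed, the general linear group has a dense orbit on pairs. Join one pair in this orbit by a chain of adjacent subspaces, and translate the chain generically.

## 3. Proof of Theorem A

Near any null plane $V_0=V_{Z_0}$ we use Siegel coordinates. In a suitable basis of $E$, nearby planes are the row spaces of $[I,z,w]$ with $z\in M_{r,n}$ and $w\in M_r$, and $V_0$ is the origin. The Hermitian pairing of two such planes is
$$\rho=w+w'^*-zz'^*.$$

### Rationality

A $C^\infty$ CR map from a minimal real-analytic CR submanifold into a sphere extends holomorphically near each point [MMZ, Corollary 1.5]. The manifold $S_{r,s}$ is minimal, because the values $zz'^*$ of its Levi form span $M_r$. Also $S_{r',s'}$ lies in a Euclidean sphere. So $f$ has a holomorphic extension $F$ near $M$.

For $(V,W)\in\mathcal I$ near $(V_0,\bar V_0)$, let $D(V,W)\subset E'$ be the span of $\varphi$ on the germ of $G(W^\perp)$ at $V$. Let $D'(V,W)\subset E'^*$ be the span of $\psi$ on the germ of $G(V^\perp)$ at $W$. Both are spanned by Taylor coefficients that depend holomorphically on $(V,W)$. After moving $Z_0$ in $M$, both have constant dimension and are spanned by finitely many of these coefficients.

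We have $\varphi(V)\subset D\cap D'^\perp$. At the base point, $D\cap D'^\perp$ is the radical of the Hermitian form on $D$, so its dimension is at most $r'$. By semicontinuity,
$$\varphi(V)=D(V,W)\cap D'(V,W)^\perp$$
near the base point.

Fix $W$. Then $D$ does not depend on $V\in G(W^\perp)$. The space $D'$ is spanned by derivatives of $\psi$ at the fixed point $W$ along $\{w'^*=zz'^*-w\}$, and these are polynomial in $z$. Hence $F$ is rational on each set $\{w=zz'^*-w'^*\}$ with $(z',w')$ small.

Every line through a point near the origin with direction $(X,Xz'^*)$, $z'$ small, lies in such a set. These directions span $M_{r,n}\times M_r$. Thus $F$ is rational in each variable of a suitable linear coordinate system. A holomorphic function on a polydisc that is rational in each variable separately is rational [BM, Chapter IX]. So $F$ is rational.

### The Levi count

For $V\in G(\bar V_0^\perp)$ and $W\in G(V_0^\perp)$, we have $\varphi(V)\subset\psi(\bar V_0)^\perp$ and $\psi(W)\subset\varphi(V_0)^\perp$. Their pairing factors through $\psi(\bar V_0)^\perp/\varphi(V_0)$, which has dimension $m$. So $\Phi$ has rank at most $m$ on $\{w=w'=0\}$.

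Since $\Phi$ vanishes on $\{\rho=0\}$, we can write $\Phi=\mathcal L(\rho)$ near the origin, where $\mathcal L$ is a holomorphic family of linear maps $M_r\to M_{r'}$. Write its value at the origin as
$$L(T)=\sum_{\mu=1}^\gamma P_\mu TQ_\mu$$
with $\gamma$ minimal. Then the $P_\mu$ are linearly independent, and so are the $Q_\mu$.

On $\{w=w'=0\}$ the component of $\Phi$ of bidegree $(1,1)$ is
$$-\sum_{\mu=1}^\gamma\sum_{i=1}^n(P_\mu z_i)(z_i'^*Q_\mu),$$
where $z_i,z_i'$ are the columns of $z,z'$. This has rank $\gamma n$, so $\gamma\le m/n$.

### Small discs

Let $v$ be a unit row vector with $vP_\mu=0$ for all $\mu$. We show that $vF$ is constant. The function $h=vF(\cdot)F(Z_0)^*v^*$ satisfies $h(0)=1$ and $dh_0=-vL(dw)v^*=0$.

Take small $X,Y_1,\dots,Y_r\in M_{r,n}$ and put $Y(\zeta)=X+\sum_iY_i\zeta^{2i}$. On $|\zeta|=1$ write $YY^*=\sum_{j=-r}^rC_j\zeta^{2j}$. Define a polynomial disc by
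$$z(\zeta)=(1-\zeta)Y(\zeta),\qquad w(\zeta)=(1-\zeta)C_0+(2-\zeta-\zeta^{-1})\sum_{j\ge1}C_j\zeta^{2j}.$$
On the unit circle $w+w^*=zz^*$, so the boundary of this small disc lies in $M$. The disc passes through the origin at $\zeta=1$.

By the maximum principle, $\|vF\|\le1$ and $|h|\le1$ on the disc. At $\zeta=1$ the function $h$ has value $1$ and derivative $0$. The Hopf lemma gives $h\equiv1$ on the disc. Equality in the Cauchy–Schwarz inequality then gives $vF\equiv vF(Z_0)$ there.

The centres $(X,XX^*+\sum Y_iY_i^*)$ include all $(X,XX^*+P)$ with $X$ small and $P\ge0$ small. This is a uniqueness set for holomorphic functions, so $vF$ is constant.

If $m<(k+1)n$, then $\gamma\le k$, and these vectors $v$ span a space of dimension at least $r'-kr$. Unitary changes make the first $r'-kr$ rows of $F$ equal to $(I,0)$. The identity $FF^*=I$ on $M$ forces the block below $I$ to vanish. ∎

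Taking $k=\lfloor m/n\rfloor$, we obtain in all cases
$$\operatorname{rank}\Phi\le m+2kr\le\frac mn\,(n+2r).\tag{4}$$

## 4. The conormal kernel

Define a kernel $\Gamma$ with values in $(\mathbb C^{r'}\otimes E)\otimes(\mathbb C^{r'}\otimes E^*)$ by
$$\Gamma(V,W)[X]=\frac d{d\epsilon}\Big|_{\epsilon=0}\Phi((1+\epsilon X)V,W),\qquad X\in\operatorname{End}E,$$
where $(x\otimes y)[X]=y(Xx)$ for $x\in E$, $y\in E^*$. We use $\Gamma$ only on $\mathcal I$. There $\Gamma[X]=0$ whenever $XV\perp W$, so
$$\Gamma(V,W)\in(\mathbb C^{r'}\otimes V)\otimes(\mathbb C^{r'}\otimes W).$$
Call a rational map $a$ *tautological* if $a(V)\in\mathbb C^{r'}\otimes V$. If $A\perp B$, the left and right spaces of $\Gamma$ on $G(A)\times G(B)$ consist of tautological maps.

For $p,q\ge0$ with $p+q\le n$, let $\kappa(p,q)$ be the rank of $\Gamma$ on $G(A)\times G(B)$ for a generic pair $A\perp B$ of levels $p,q$. It is nondecreasing in both variables. If $F$ is nonconstant, then $\kappa(0,0)\ge1$, since otherwise $\gamma=0$ in Section 3.

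**Lemma 1.** *Let $A$ have level $p$, and let $\mathcal H$ be a finite-dimensional space of tautological maps on $G(A)$. For generic $\lambda\in A^*$, the linear map $T_\lambda:a\mapsto\lambda(a)$ on $\mathcal H$ has rank at least $\min(\dim\mathcal H,p+1)$.*

*Proof.* Choose $\lambda$ with $T_\lambda$ of maximal rank, and suppose $0\ne a\in\ker T_\lambda$. Then $\lambda'(a)\in\operatorname{im}T_\lambda$ for every $\lambda'$, since otherwise $T_{\lambda+\epsilon\lambda'}$ would have larger rank for small $\epsilon\neq0$.

Let $A_a\subset A$ be the smallest subspace such that $a$ takes values in $\mathbb C^{r'}\otimes A_a$. The functions $\lambda'(a)$ form a space of dimension $\dim A_a$. Since $A_a$ meets a generic $r$-plane of $A$ nontrivially, $\dim A_a\ge p+1$. ∎

Take a generic flag $A_0\subset\dots\subset A_n\subset E$, with $A_p$ of level $p$. For $p<p'$, let $R(p,p')$ be the rank of $\Phi$ on $G(A_{p'})\times G(A_p^\perp)$.

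**Lemma 2.**

*(a) If $0=p_0<\dots<p_l=n$, then $m\ge\sum_iR(p_{i-1},p_i)$.*

*(b) If $1\le p\le n$ and $0\le u\le\min(p,\,n+1-p,\,n/2)$, then $R(p-1,p)\ge\min(\kappa(u,u),u+1)$.*

*Proof.* (a) Let $D_p$ be the span of $\varphi$ on $G(A_p)$. For $W\in G(A_p^\perp)$, the plane $\psi(W)$ annihilates $D_p$. Hence $R(p,p')\le\dim D_{p'}-\dim D_p$. Also $\dim D_0=r'$, and $\dim D_n\le s'$ because $D_n\perp\psi(A_n^\perp)$. Summing proves (a).

(b) The pairing between $A_p$ and $A_{p-1}^\perp$ has rank one. These spaces therefore contain a pair of subspaces of level $u$ whose pairing has rank one. Such pairs form one $GL(E)$-orbit. By genericity, $R(p-1,p)$ is at least the rank of $\Phi$ on any pair in that orbit.

Take a generic pair $A\perp B$ of levels $u,u$, and let $X=\lambda(\cdot)v$ with generic $\lambda\in E^*$, $v\in E$. For small $\epsilon\ne0$, the pair $((1+\epsilon X)A,B)$ lies in that orbit. Dividing $\Phi$ by $\epsilon$ and letting $\epsilon\to0$ gives
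$$R(p-1,p)\ge\operatorname{rank}\Gamma[X]\big|_{G(A)\times G(B)}.$$
If $\Gamma=\sum a_\mu\otimes b_\mu$ there, then $\Gamma[X]=\sum\lambda(a_\mu)\otimes b_\mu(v)$. By Lemma 1, contraction with $\lambda$ leaves rank at least $\min(\kappa(u,u),u+1)$. Lemma 1 applied to the right space of the resulting kernel shows that contraction with $v$ preserves this bound. ∎

## 5. Gluing

**Lemma 3.** *Suppose $2t+2\le n$ and $\kappa(t,t)=\kappa(t+1,t+1)=K$. There are tautological rational maps $a_1,\dots,a_K$ on $G(E)$ and signs $\varepsilon_\mu=\pm1$ such that*
$$\Gamma=\sum_{\mu=1}^K\varepsilon_\mu\,a_\mu\otimes\bar a_\mu\quad\text{on }\mathcal I,$$
*where $\bar a(\bar V)=\overline{a(V)}$. The $a_\mu$ are linearly independent on $G(A)$ for generic $A$ of level $t$.*

*Proof.* Let $\mathcal H(A,B)$ be the left space of $\Gamma$ on $G(A)\times G(B)$, and put $\mathcal H(A)=\mathcal H(A,A^\perp)$.

*Step 1: stabilization.* Suppose $\kappa(p,q)=\kappa(p,q+1)$. For generic $A$ of level $p$ and generic adjacent $B,B'\subset A^\perp$ of level $q$,
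$$\mathcal H(A,B)=\mathcal H(A,B+B')=\mathcal H(A,B').$$
By the chain principle, $\mathcal H(A,B)$ is independent of generic $B$. It therefore contains all generic slices and equals $\mathcal H(A)$. So $\kappa(p,q')=\kappa(p,q)$ for $q\le q'\le n-p$.

The same holds with the variables exchanged. Since $\kappa=K$ on $\{t,t+1\}^2$, we get $\kappa(p,q)=K$ whenever $p,q\ge t$ and $p+q\le n$.

Let $A\subset A^+$ be generic, with levels between $t$ and $t+2$. Restriction maps $\mathcal H(A^+)$ onto $\mathcal H(A,(A^+)^\perp)\subset\mathcal H(A)$. All three spaces have dimension $K$, because $t+2\le n-t$. Thus
$$\text{restriction }\mathcal H(A^+)\to\mathcal H(A)\text{ is an isomorphism.}\tag{5}$$

*Step 2: transport of a basis.* For a generic tuple $e\in E^{r+t}$, let $A_e$ be its span. If $e,e'$ is a generic pair of tuples differing in one slot, (5) gives an isomorphism
$$\tau_{e,e'}:\mathcal H(A_e)\longrightarrow\mathcal H(A_e+A_{e'})\longrightarrow\mathcal H(A_{e'}).$$
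Changes in two different slots commute. Two successive changes in one slot compose to the direct change. Indeed, in either case all spans involved lie in one generic subspace of level $t+2$, and all maps are induced by restriction from it.

Fix a generic $e^0$ and a basis of $\mathcal H(A_{e^0})$. Changing the slots one at a time transports it to a basis $a^e$ of $\mathcal H(A_e)$ for generic $e$. The order of the changes does not matter. If $e,e'$ differ only in slot $i$, changing that slot last shows that $\tau_{e,e'}a^e=a^{e'}$.

The basis $a^e$ depends only on $A_e$. To see this, obtain $e'$ by replacing $e_i$ with a generic vector of $A_e$, and $e''$ by replacing $e_i$ with a generic vector of $E$. Both $(e,e'')$ and $(e',e'')$ are generic pairs differing in one slot, and $\tau_{e,e''}=\tau_{e',e''}$. Hence $a^e=a^{e'}$. Repeating this in every slot proves the assertion.

We obtain bases $a^A$ for generic $A$ of level $t$. For generic adjacent $A,A'$, the bases $a^A$ and $a^{A'}$ are restrictions of one basis of $\mathcal H(A+A')$. By the chain principle in $E/V$, the value $a^A(V)$ is independent of generic $A\supset V$. Call it $(a_1(V),\dots,a_K(V))$.

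These maps are tautological. They are also rational. Indeed, $\mathcal H(A)$ is spanned by slices at finitely many planes $W=A^\perp\cap C$, with fixed generic subspaces $C\subset E^*$. So it has a basis depending rationally on $A$, and each $\tau$ is found by solving linear equations with rational coefficients.

*Step 3: factorization.* By construction, the $a_\mu$ restrict to a basis of $\mathcal H(A)$ for generic $A$ of level $t$ or $t+1$. For generic $W$ and generic such $A\subset W^\perp$, we can therefore write uniquely
$$\Gamma(\cdot,W)|_{G(A)}=\sum_\mu a_\mu\otimes b_\mu(A,W).$$
The coefficients agree under generic inclusions from level $t$ to level $t+1$. By the chain principle they are independent of $A$. Hence $\Gamma=\sum a_\mu\otimes b_\mu$ on $\mathcal I$, with $b_\mu$ rational in $W$.

The span of the $a_\mu$ is unique. For another factorization with $K$ terms, the left factors $a'_\mu$ also restrict to bases of $\mathcal H(A)$ at levels $t$ and $t+1$. The change-of-basis matrix is constant, again by the chain principle.

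*Step 4: Hermitian symmetry.* Since $\Phi$ vanishes on the $GL(E)$-invariant set $\mathcal I$, on $\mathcal I$ we also have
$$\Gamma(V,W)[X]=\frac d{d\epsilon}\Big|_{\epsilon=0}\Phi(V,(1+\epsilon X^T)W).$$
The Hermitian symmetry of $\Phi$ now gives $\Gamma=\sum\bar b_\mu\otimes\bar a_\mu$. By uniqueness, $b_\mu=\sum_\nu h_{\mu\nu}\bar a_\nu$ for an invertible matrix $h$.

The tensors $a_\mu\otimes\bar a_\nu$ are linearly independent on $G(A)\times G(B)$ for generic $A\perp B$ of levels $t,t$. Comparing the two expressions for $\Gamma$ shows that $h$ is Hermitian. Diagonalizing $h$ finishes the proof. ∎

## 6. The decomposition

**Proposition 4.** *Suppose $F$ is nonconstant and*
$$4m<n^2+6n-4.\tag{6}$$
*There are $1\le K\le n/2$, tautological rational maps $a_1,\dots,a_K$, and signs $\varepsilon_\mu$ such that*
$$\Phi(V,\bar V')=\sum_{\mu=1}^K\varepsilon_\mu\langle a_\mu(V),a_\mu(V')\rangle,\tag{7}$$
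$$m\ge Kn-(K-1)(K-2).\tag{8}$$
*For generic $A$ of level $p$, the restrictions $a_\mu|_{G(A)}$ span a space of dimension at least $\min(K,p+1)$.*

In (7), each $a_\mu(V)$ is an $r'$-tuple of vectors, and the bracket is the $r'\times r'$ matrix of their Hermitian products.

*Proof.* Let $t\le n/2$ be the largest integer such that $\kappa(u,u)\ge u+1$ for all $0\le u\le t$. Lemma 2 gives
$$m\ge\sum_{p=1}^n\bigl(\min(p,n+1-p,t)+1\bigr)=(t+1)n-t(t-1).\tag{9}$$
For $t=\lfloor n/2\rfloor$ the right side is at least $(n^2+6n-3)/4$, contrary to (6). So $2t+2\le n$. Maximality of $t$ and monotonicity of $\kappa$ give
$$\kappa(t,t)=\kappa(t+1,t+1)=t+1=:K.$$
Now (9) is (8). Take $a_\mu$ and $\varepsilon_\mu$ from Lemma 3. The last assertion of the proposition follows from $\kappa(u,u)\ge u+1$ with $u=\min(p,t)$.

Let $\tilde\Phi$ be the right side of (7), and put $\Psi=\Phi-\tilde\Phi$. Since the $a_\mu$ are tautological, $\tilde\Phi$ vanishes on $\mathcal I$. Also, the derivative of $a_\mu((1+\epsilon X)V)$ at $\epsilon=0$ equals $Xa_\mu(V)$ modulo $\mathbb C^{r'}\otimes V$. So $\tilde\Phi$ has the same conormal kernel $\Gamma$ as $\Phi$. Thus
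$$\Psi=0\quad\text{and}\quad d\Psi=0\qquad\text{on }\mathcal I.\tag{10}$$

Suppose $\Psi\ne0$. Let $\ell$ be the least integer such that $\Psi$ does not vanish identically on $\mathcal O_\ell$. Then $1\le\ell\le r$.

**Case 1: $\ell\ge3$.** Take a null subspace $V_1\subset E$ of dimension $r-\ell$. The space $E_1=\bar V_1^\perp/V_1$ has signature $(\ell,n+\ell)$ and dimension $\nu=n+2\ell$. Its $\ell$-planes lift to $r$-planes of $E$.

A basis of $E_1$ and its dual basis give planes $V_J\in G(E)$ and $W_J\in G(E^*)$, indexed by the $\ell$-subsets $J$ of the basis. The pairing between $V_J$ and $W_{J'}$ has rank $|J\cap J'|$. Translate this configuration by a generic element of $U(r,s)$. Then $\Psi(V_J,W_{J'})\ne0$ exactly when $J=J'$. So $\Psi$, restricted to the planes coming from $E_1$ and $E_1^*$, has rank at least $\binom\nu\ell\ge\binom\nu3$.

On these planes $\tilde\Phi$ has rank at most $K\nu$. The map $F$ restricts to a CR map on an open piece of $S_{\ell,n+\ell}$, so by (4) the restriction of $\Phi$ has rank at most $(m/n)\nu$. Therefore
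$$\frac{(n+5)(n+4)}6\le\frac{(\nu-1)(\nu-2)}6\le\frac mn+K<\frac{n+6}4+\frac n2,$$
which is impossible.

**Case 2: $\ell\le2$.** In the generic flag put $A=A_t$, $A'=A_{n-t}$, $B=A'^\perp$ and $j=n-2t\ge2$. Choose $e_1,\dots,e_j\in A'$ and $e^1,\dots,e^j\in A^\perp$ inducing dual bases of $A'/A$ and $A^\perp/B$. We work on
$$\mathcal B=G(A')\times G(A^\perp).$$

We first show that
$$R(t,n-t)=Kj+\operatorname{rank}\Psi|_{\mathcal B}.\tag{11}$$
On $\mathcal B$,
$$\tilde\Phi=\sum_{\mu,i}\varepsilon_\mu\,e^i(a_\mu)\otimes\bar a_\mu(e_i).$$
At $V\in G(A)$, the derivative of $\sum c_{\mu i}e^i(a_\mu)$ in the direction $X\in\operatorname{Hom}(V,A'/V)$ is
$$\sum_ie^i\Bigl(X\sum_\mu c_{\mu i}a_\mu(V)\Bigr).$$
The functionals $e^i\circ X$ on $V$ are arbitrary, and the $a_\mu$ are independent on $G(A)$. Hence no nontrivial combination of the $Kj$ functions $e^i(a_\mu)$ vanishes to second order along $G(A)$.

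By (10), every element of the left space of $\Psi|_{\mathcal B}$ does vanish to second order there. The same argument applies to the right spaces along $G(B)$. So $\tilde\Phi|_{\mathcal B}$ has rank $Kj$ and the ranks add, proving (11).

Next we show that
$$\operatorname{rank}\Psi|_{\mathcal B}\ge\binom j2.\tag{12}$$
Choose $V_1\subset A$ and $W_1\subset B$ of dimension $r-\ell$.

If $\ell=2$, use the planes $V_1+\operatorname{span}(e_i,e_{i'})$ and $W_1+\operatorname{span}(e^i,e^{i'})$ for $i<i'$. After a generic translation, the values of $\Psi$ on them form a block diagonal matrix with nonzero diagonal blocks, as in Case 1. This proves (12).

If $\ell=1$, consider
$$\Psi_g(x,y)=\Psi\bigl(g(V_1+\mathbb Cx),\,g(W_1+\mathbb Cy)\bigr)$$
for $g\in GL(E)$, $x\in W_1^\perp/V_1$ and $y\in V_1^\perp/W_1$. This is a nonzero rational function of $(g,x,y)$. By (10) it vanishes to some exact order $d\ge2$ along the irreducible hypersurface $y(x)=0$.

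Fix $x_0\in A\setminus V_1$ and $y_0\in B\setminus W_1$. The stabilizer of $(V_1,W_1)$ is transitive on pairs of nonzero vectors with $y(x)=0$. So for generic $g$, the quotient $\Psi_g(x,y)/y(x)^d$ is regular and nonzero at $(x_0,y_0)$.

Put $x=x_0+\sum\xi_ie_i$ and $y=y_0+\sum\eta_ie^i$. The corresponding pairs lie in $g\mathcal B$, and $y(x)=\sum\xi_i\eta_i$. The component of $\Psi_g$ of bidegree $(d,d)$ is a nonzero matrix times $(\sum\xi_i\eta_i)^d$. Its rank is at least $\binom{j+d-1}d\ge\binom j2$. This proves (12).

Finally apply Lemma 2(a) with the $j$ middle steps of the flag merged into one. In (9) each of these steps contributed $K$. By (11) and (12),
$$m\ge(t+1)n-t(t-1)+\binom{n-2t}2=\binom{n+1}2-t(n-2-t)\ge\frac{n^2+6n-4}4.$$
This contradicts (6). Hence $\Psi=0$. ∎

**Lemma 5.** *In Proposition 4, suppose $\binom{K-1}2<n$. Then all $\varepsilon_\mu=+1$, and*
$$m\ge Kn-\binom{K-1}2.$$

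*Proof.* Choose the generic flag with $A_0$ null and $A_n=\bar A_0^\perp$. This is possible because $U(r,s)$ is Zariski dense. The space $Q=A_n/A_0$ is negative definite of dimension $n$.

Regard $\alpha(V)=(a_1(V),\dots,a_K(V))$ as an $r'$-tuple of vectors in $E^K$. Let $T\subset Q^K$ be the span of the images of these vectors for $V\in G(A_n)$.

Filter $Q^K$ by the subspaces $(A_p/A_0)^K$. For $V\in G(A_p)$, the vectors $\alpha(V)$ lie in $A_p^K$. As $V$ varies, their images in $(A_p/A_{p-1})^K$ span a space of the same dimension as the span of the functions $\lambda(a_\mu)|_{G(A_p)}$, where $\lambda\in A_p^*$ has kernel $A_{p-1}$. By Proposition 4 and Lemma 1, this dimension is at least $\min(K,p+1)$. Hence
$$\dim T\ge\sum_{p=1}^n\min(K,p+1)=Kn-\binom{K-1}2.$$

Give $Q^K$ the form $\sum\varepsilon_\mu\langle\ ,\ \rangle$. By (7), the generators of $T$ have the same Gram matrices as the vectors $\varphi(V)$, $V\in G(A_n)$. The latter lie in the Hermitian orthogonal complement of the maximal null plane $\varphi(A_0)$, where the form is negative semidefinite of rank $m$. So the form on $T$ is negative semidefinite of rank at most $m$.

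If some $\varepsilon_\mu=-1$, then $Q^K$ has a positive definite subspace of dimension $n$. It meets $T$ nontrivially, because $T$ has codimension less than $n$. This is impossible. Thus all signs are $+1$, the form on $T$ is definite, and $m\ge\dim T$. ∎

## 7. Proof of Theorem B

We may assume $F$ is nonconstant. The hypothesis $n\ge n_k$ implies
$$(n-2k+1)^2>2k^2-2k+1,\qquad4n\ge k^2+7k+4,\qquad n>\binom{k+1}2.\tag{13}$$
For $k\le5$ this follows by substituting $n_k=3,6,9,13,16$. For $k\ge6$, use $n-2k+1>3k/2$ and $4n\ge2k^2+2k+4$.

The first inequality in (13), together with $m\le(k+1)n-\binom k2-1$, gives (6). So Proposition 4 applies.

The right side of (8) is increasing for $1\le K\le n/2$. If $K\ge k+3$, then (8) and the second inequality in (13) give
$$m\ge(k+3)n-(k+1)(k+2)\ge(k+1)n-\binom k2,$$
a contradiction. Thus $K\le k+2$, and Lemma 5 applies by the third inequality. All signs are positive and $m\ge Kn-\binom{K-1}2$. This excludes $K=k+1$ and $K=k+2$, so $K\le k$.

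Writing $a_\mu(V_Z)=H_\mu(Z)[I,Z]$ turns (7) into (2).

*Part 1.* We use the standard isometry argument of Agler [Ag]; see [BB] for matrix domains. With $H=[H_1,\dots,H_K]$, identity (2) says that the rows of $[I,H(Z)Z_K]$ and those of $[F(Z),H(Z)]$ have the same Euclidean Gram matrices as $Z$ varies. So there is a constant partial isometry $U$ with
$$[I,HZ_K]\,U=[F,H].$$
The second block equation gives $H=U_{12}(I-Z_KU_{22})^{-1}$. The first then gives the formula for $F$. The inverse exists whenever $\|Z\|<1$.

*Part 2.* Let $\tilde D\subset E^K$ be the span of all the vectors $\alpha(V)$. By (7), the correspondence $\varphi(V)\mapsto\alpha(V)$ induces an isometry
$$D/\operatorname{rad}D\cong\tilde D/\operatorname{rad}\tilde D.$$
Since $E^K$ has signature $(Kr,Ks)$, we get $r_0\le Kr$ and $s_0\le Ks$.

*Part 3.* If $r_0=kr$, then $K=k$. For generic $Z\in M$, the span of $\alpha(V_Z)$ lies in $V_Z^k$ and maps onto the $kr$-dimensional space $V_{f(Z)}/\operatorname{rad}D$. It therefore equals $V_Z^k$. Hence $\tilde D=E^k$, and the isometry carries $V_{f_0(Z)}$ to $V_Z^k$. This says that $f_0$ is equivalent to $Z\mapsto Z_k$. ∎

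## 8. Proof of Theorem C

### The intervals are gaps

For $k=0$, Theorem A shows that $f$ is constant, hence not full.

For $k\ge1$, the interval (3) is nonempty exactly when $n>kr+\binom k2$. This implies $n\ge n_k$ if $r\ge2$, and also if $r=1$ and $n\ge13$. If $f$ is full and $m$ lies in that interval, Theorem B gives $s'\le ks$. Then $m\le ks-1$, a contradiction.

### All other values occur

We compose a projection to a sphere with a monomial sphere map. Monomial examples for the values outside the sphere gaps go back to [HJY1]; we give a direct construction.

For $n+1\le d\le s$, choose a subspace $E_1\subset E$ of dimension $s+1$ with radical of dimension $s-d$ and nondegenerate quotient of signature $(1,d)$. This is possible because $1+s-d\le r$. A generic $r$-plane meets $E_1$ in a line. Projecting this line to $E_1/\operatorname{rad}E_1$ defines a dominant rational map
$$\pi_d:M_{r,s}\dashrightarrow\mathbb C^d.$$
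Null planes give null lines, so $\pi_d$ maps a dense open subset of $S_{r,s}$ into $S_{1,d}$.

Suppose $m\ge1$ lies in none of the intervals (3). Put $N=m+1$, and choose $k\ge1$ with $(k-1)s\le m<ks$. Since $m$ is not in the interval with index $k-1$,
$$k(n+1)-\binom k2\le N\le ks.$$
Let $d\ge n+1$ be least with $N\le kd$, and put $e=kd-N$. Then $d\le s$, and $e<d$ because $N>(k-1)s$. Also $e\le\binom k2$: this is the displayed inequality if $d=n+1$, and otherwise $e\le k-1$.

We construct a sphere map $P:\mathbb C^d\to\mathbb C^N$ whose components are nonzero multiples of distinct nonconstant monomials. If $k=1$, take the identity.

If $k\ge2$, write $e=\binom j2+i$ with $1\le j\le k-1$ and $0\le i\le j$. Since $e<d$, we have $j\le d$. Consider the set of $k$ monomials
$$\mathcal A=\{1,x_1,\dots,x_j\}\cup\{x_1^b:2\le b\le k-j\}.$$
Each nonconstant $a\in\mathcal A$ is a variable times a unique $a^-\in\mathcal A$. Choose coefficients $c_1=1$ and $0<c_a\le c_{a^-}$, with equality for exactly $i$ of the $k-1$ nonconstant $a$. Put
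$$p(x)=1-\Bigl(1-\sum_{l=1}^dx_l\Bigr)\sum_{a\in\mathcal A}c_a\,a.$$
There are $kd-\binom j2$ distinct products $x_la$, and exactly $i$ of them cancel. So $p$ has nonnegative coefficients, no constant term, and exactly $N$ terms. It equals $1$ on $\sum x_l=1$. If $p=\sum p_\beta x^\beta$, then $P(z)=(\sqrt{p_\beta}\,z^\beta)_\beta$ is the required map.

Since $\pi_d$ is dominant, the constant $1$ and the components of $P\circ\pi_d$ are linearly independent. They remain so on any open piece of $S_{r,s}$. Thus $P\circ\pi_d$ is a full map into $S_{1,N}$, and $N-1=m$. ∎

## 9. Proof of Corollary D

Here $r=r'=1$, $n=s-1$ and $m=N-1$, and the hypothesis is exactly (6). Proposition 4 gives scalar rational functions $h_\mu$ with
$$1-F(z)F(z')^*=(1-zz'^*)\sum_{\mu=1}^K\varepsilon_\mu h_\mu(z)\overline{h_\mu(z')}.$$
Let $\delta$ be the dimension of the span of the $h_\mu$ on a generic line.

On $G(A_p)\times G(A_{p-1}^\perp)$, the first factor is a nonzero kernel of rank one. Both spaces have level at least one. One of them has level at least $n/2\ge K$, so the $K$ functions on that side are independent. Hence $R(p-1,p)\ge\delta$ for every $p$, and Lemma 2(a) gives $n\delta\le m$.

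Restrict $F$ to a generic line meeting the ball; this preserves its degree. Parametrize the intersection affinely by the unit disc. The Pick kernel
$$\frac{1-F(\zeta)F(\eta)^*}{1-\zeta\bar\eta}$$
is positive semidefinite and has rank at most $\delta$. The argument for Theorem B(1) gives
$$F(\zeta)=U_{11}+\zeta U_{12}(I-\zeta U_{22})^{-1}U_{21},$$
where $U_{22}$ is a square matrix of size at most $\delta$. By Cramer's rule, $\deg F\le\delta\le(N-1)/(s-1)$. ∎
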